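# The exact superpotential for D-branes on the quintic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for the world-volume superpotential of B-type branes on any smooth quintic threefold, as a Wess–Zumino term integrated over a cycle in the Milnor fibre. Its F-terms are the obstruction equations to all orders, and it satisfies linear differential equations. For three consecutive fractional branes we prove that it agrees with the holomorphic Chern–Simons superpotential, and that no field redefinition or addition of finitely many massive fields can make it polynomial.

## 1. Introduction

The superpotential of a collection of B-type branes on a Calabi–Yau threefold determines which open string deformations are obstructed, and hence which bound states can form. On an orbifold of $\mathbb C^3$ it is cubic. On a compact threefold it is usually accessible only as a power series.

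Douglas, Govindarajan, Jayaraman and Tomasiello [DGJT] studied this series for the quintic $\mathcal M=\{W=0\}\subset\mathbb P^4$. Three consecutive fractional branes give a triangular quiver with fields $X^i$, $X'^i$ and $Y_{ij}=-Y_{ji}$, where $1\le i,j\le5$. Writing $c$ for the coefficients of $W$, the superpotential has the schematic form

$$\mathrm{Tr}\,X^iX'^jY_{ij}+\sum_{m\ge1}c^m\,\mathrm{Tr}\,(XX'Y)^{m+1}.\tag{1.1}$$

They computed the term $m=1$. They left open whether further terms are needed, and whether the whole series can be found, perhaps as the solution of a linear differential equation.

Later work has taken three routes. First, there are algorithms for the higher products to any finite order [AK, Car, Dy, Mur], and the world-sheet expansion was developed in [GJ]. The most complete result of this kind is Tu's cyclic model, an infinite sum over Kontsevich graphs [Tu].

Second, there are closed expressions in special situations. A residue formula was proposed for one-variable minimal models in [HLL]. For certain branes on the mirror quintic, differences of critical values are normal functions and obey inhomogeneous Picard–Fuchs equations [MW].

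Third, there are structure theorems. Potentials of Ext-quivers can be chosen convergent [To, HK]. A potential is determined by a finite jet exactly when its Jacobi algebra has finite dimensional trace space [HZ]. This criterion does not decide whether a potential is equivalent to a polynomial, since the cubic orbifold potentials fail it too.

In this work we sum the series and show that it cannot terminate. A *potential* will mean a formal series of single-trace words, independent of the ranks of the gauge groups. A *field redefinition* is an automorphism of the completed path algebra fixing the nodes. The results hold for every smooth quintic.

**(I)** Let $Q_0$ be the matrix factorization of any finite collection of branes, and let $b(\phi)$ solve the quadratic equation (2.2) below. There is a four-cycle $\gamma$ in $\{W=1\}$, independent of the branes, such that the derivatives of

$$\boxed{\;\mathcal W(\phi)=\frac{25}{6}\oint_\gamma\int_0^1dt\;\mathrm{Str}\Big(Q_t^{-1}\,b\,\big(Q_t^{-1}dQ_t\big)^4\Big),\qquad Q_t=Q_0+t\,b(\phi),\;}\tag{1.2}$$

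generate exactly the ideal of obstructions. For each choice of ranks, $\mathcal W$ satisfies a linear differential equation with polynomial coefficients in each matrix entry of the fields.

**(II)** For the three-node quiver, $\mathcal W$ is the holomorphic Chern–Simons superpotential, up to normalization and field redefinition.

**(III)** No polynomial potential on a finite quiver has the same completed F-term algebra as the three-node theory. Thus infinitely many terms of (1.1) are needed, in every choice of variables.

Section 2 sets up the obstruction equations. We derive (I) in section 3, (II) in section 4 and (III) in section 5. Section 6 lists what remains open, and the appendix proves two algebraic facts about the cubic term.

## 2. Branes on the quintic and their obstructions

### 2.1. Graded matrix factorizations

By Orlov's theorem [Or], a B-type brane on $\mathcal M$ is described by a graded matrix factorization of $W(x_1,\dots,x_5)$. This consists of a $\mathbb Z_2$-graded vector space, an odd polynomial matrix $Q_0$ with $Q_0^2=W$, and a constant diagonal matrix $R$. Let $\xi=x_i\partial_i$ be the Euler vector field. A polynomial matrix $z$ has *degree* $n$ if it has the parity of $n$ and

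$$\xi z+[R,z]=\tfrac{5n}{2}\,z.\tag{2.1}$$

The matrix $Q_0$ has degree one. The matrices of degree $n$ form a finite dimensional space $\mathcal A^n$. With the differential $\mathfrak d=[Q_0,\cdot\,\}$, the algebra $\mathcal A$ computes the Ext groups of the brane. For a collection of branes $B_v$ we take $Q_0$ block diagonal.

Matrix-valued forms are multiplied by the ordinary matrix and wedge products, with no extra signs. The supertrace obeys $\mathrm{Str}(Q_0Z)=-\mathrm{Str}(ZQ_0)$. Give $x_i$ and $dx_i$ weight one, and give $dz$ the degree of $z$. Then (2.1) shows that the supertrace of a product of total degree $2k$ is a homogeneous form of weight $5k$.

For a polynomial five-form, let $\mathrm{Res}$ denote the Grothendieck residue with denominators $\partial_1W,\dots,\partial_5W$. The Kapustin–Li trace is

$$\langle z\rangle=\mathrm{Res}\;\mathrm{Str}\big(z\,(dQ_0)^5\big),\qquad z\in\mathcal A^3 .$$

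The pairing $\langle ef\rangle$ between $\mathrm{Ext}^1$ and $\mathrm{Ext}^2$ is perfect [KL, DM].

### 2.2. The obstruction ideal

Choose representatives of the cohomology, a projection $p$ onto them, and a homotopy $h$. We require that they respect the blocks and satisfy

$$\mathfrak dh+h\mathfrak d=1-p,\qquad h^2=hp=ph=0.$$

Let $e_a$ and $f_\alpha$ be bases of the representatives in degrees one and two.

The fields $\phi^a$ dual to the $e_a$ are the arrows of the quiver. They generate the completed path algebra $\mathcal P$, with arrow ideal $\mathfrak m$. We compose from left to right, and $\mathrm{Str}$ includes the passage to cyclic words in the fields.

Define $b$ and $\kappa$ by Kuranishi's equations

$$b=\phi^ae_a-h(b^2),\qquad \kappa=p(b^2)=\kappa^\alpha f_\alpha .\tag{2.2}$$

The *obstruction ideal* $I\subset\mathcal P$ is the closed two-sided ideal generated by the $\kappa^\alpha$. The quotient $J=\mathcal P/I$ governs deformations of the branes with all multiplicities at once [Se]. Up to field redefinition, $I$ depends only on the quasi-isomorphism class of $\mathcal A$.

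Put $Q=Q_0+b$ and $F=Q^2-W=\mathfrak db+b^2$. Applying $\mathfrak d$ to (2.2), and using $\mathfrak d(b^2)=[F,b]$, gives $F=\kappa+h[F,b]$. By iteration,

$$F\equiv0 \pmod I,\qquad F\equiv\kappa^\alpha f_\alpha\pmod{I'},\qquad I'=\mathfrak mI+I\mathfrak m .\tag{2.3}$$

### 2.3. Three fractional branes

For the fractional branes these choices can be made explicit, as in [Dy]. Take Clifford generators whose only nonzero anticommutators are $\{\theta_i,\eta_j\}=\delta_{ij}$, and set

$$Q_0=x_i\theta_i+\tfrac15\,\partial_iW\,\eta_i,\qquad [R,\theta_i]=\tfrac32\theta_i,\qquad [R,\eta_i]=-\tfrac32\eta_i .$$

We use three copies, with $R$ shifted so that the matrix units satisfy $[R,E_{vw}]=(w-v)E_{vw}$. Orlov's equivalence can be chosen to identify them with the restrictions to $\mathcal M$ of

$$B_1=\Omega^4_{\mathbb P^4}(4)[2],\qquad B_2=\Omega^3_{\mathbb P^4}(3)[1],\qquad B_3=\Omega^2_{\mathbb P^4}(2),$$

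see [As, CT]. These are the three branes of [DGJT].

On antisymmetrically ordered symbols we have $\mathfrak d=\mathfrak d_0+\mathfrak d_1$, where

$$\mathfrak d_0=x_i\,\partial/\partial\eta_i,\qquad \mathfrak d_1=\tfrac15\partial_iW\,\partial/\partial\theta_i.$$

Let $h_0=N^{-1}\eta_i\,\partial/\partial x_i$ on terms of total degree $N>0$ in $x$ and $\eta$, and let $h_0=0$ when $N=0$. This contracts $\mathfrak d_0$ onto the exterior algebra of the $\theta_i$. The perturbation lemma then gives $h=\sum_{k=0}^5(-h_0\mathfrak d_1)^kh_0$. The cohomology is unchanged, because $\mathfrak d_1$ vanishes at $x=0$. Equation (2.2) becomes

$$b=\varphi-h_0(\mathfrak d_1b+b^2),\tag{2.4}$$

$$\varphi=X^i\theta_iE_{12}+X'^i\theta_iE_{23}+\tfrac1{12}Y_{ij}\epsilon^{ijklm}\theta_k\theta_l\theta_mE_{31}.$$

The $\kappa^\alpha$ are the components of $b^2$ at $x=\eta=0$. Their quadratic parts are the components of $\varphi^2$, which are the derivatives of

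$$\mathcal W_0=\mathrm{Tr}\,X^iX'^jY_{ij}.$$

## 3. The superpotential as a period

On the Milnor fibre $\mathcal F=\{W=1\}\subset\mathbb C^5$, a matrix factorization is invertible, so it has a Wess–Zumino term. The relation between factorizations and the topology of $\mathcal F$ appears in [BvS], and chain-level extensions of the Kapustin–Li trace were constructed in [Sh]. The closest precedent for (1.2) is the one-variable proposal of [HLL].

### 3.1. The cycle

Let $\omega=\iota_\xi d^5x$. We use the following form of Griffiths' theorem [Gr]. The group $H^4(\mathbb P^4\setminus\mathcal M)$ is spanned by the forms $P\omega/W^k$ with $\deg P=5k-5$ and $k\le4$. The form $P\omega/W^4$ lies in the span of those with $k\le3$ exactly when $P$ is in the Jacobian ideal, that is, when $\mathrm{Res}(P\,d^5x)=0$.

Since $\mathbb P^4\setminus\mathcal M=\mathcal F/\mathbb Z_5$, there is a unique $\mathbb Z_5$-invariant class $\gamma\in H_4(\mathcal F,\mathbb C)$ such that

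$$\oint_\gamma P\omega=0\quad(\deg P=0,5,10),\qquad \oint_\gamma P\omega=\mathrm{Res}(P\,d^5x)\quad(\deg P=15).\tag{3.1}$$

A polynomial four-form $\chi$ of weight $5k$ satisfies $5k\chi=\iota_\xi d\chi+d\iota_\xi\chi$. Therefore

$$\oint_\gamma\chi=0\qquad\text{if }\chi\text{ has weight }15.\tag{3.2}$$

On $\mathcal F$ we have $Q_0^{-1}=Q_0$. Each Taylor coefficient of (1.2) is thus the period of a polynomial form, and $\mathcal W$ is a well defined potential.

At the Gepner point $W=\sum x_i^5$, the reduction $(k-1)P\,\partial_iW\,\omega/W^k\sim\partial_iP\,\omega/W^{k-1}$ evaluates all these periods:

$$\oint_\gamma\prod_ix_i^{5m_i+3}\,\omega=5^{-5}\,\frac{\prod_i(4/5)_{m_i}}{(4)_{m_1+\dots+m_5}} .$$

Here $(a)_m$ is the rising factorial, and all other monomials give zero.

### 3.2. The F-terms

Let the fields depend on a parameter $s$. The form $\mathrm{Str}(Q_t^{-1}\mathbf dQ_t)^5$ is closed, where $\mathbf d$ is the differential in $x$, $t$ and $s$ together. Apply Stokes' theorem on $\gamma\times[0,1]$, noting that $Q_0$ does not depend on $s$. With $G=Q^{-1}$ and $(G\,dQ)^2=-dG\,dQ$, the result is

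$$\delta\mathcal W=\frac{25}{6}\oint_\gamma\mathrm{Str}\big(G\,\delta b\;dG\,dQ\,dG\,dQ\big).\tag{3.3}$$

The cyclic derivatives are defined by $\delta\mathcal W=\mathrm{Tr}(\delta\phi^a\,\partial_a\mathcal W)$.

On $\mathcal F$ we have $Q^2=1+F$, so $G=Q-QF+QF^2-\cdots$. We expand (3.3) in powers of $F$.

The term without $F$ is $\mathrm{Str}(Q\,\delta b\,(dQ)^4)$. It has six factors of degree one, hence weight 15. By (3.2) its period vanishes, to all orders in the fields. Every other term contains $F$, so (2.3) gives $\partial_a\mathcal W\in I$.

Now work modulo $I'$. Terms with two or more factors of $F$ drop out. In the linear terms we may replace $Q$ by $Q_0$, $\delta b$ by $\delta\phi^ae_a$, and $F$ by $\kappa^\alpha f_\alpha$. For closed $e\in\mathcal A^1$ and $f\in\mathcal A^2$, write $D=dQ_0$ and $g=Q_0f$, and set

$$\chi(e,f)=\mathrm{Str}(g\,e\,D^4)+\mathrm{Str}(Q_0e\,dg\,D^3)+\mathrm{Str}(Q_0e\,D^2\,dg\,D).$$

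Then $\partial_a\mathcal W\equiv-\frac{25}{6}\kappa^\alpha\oint_\gamma\chi(e_a,f_\alpha)$. In the next subsection we prove

$$\oint_\gamma\chi(e,f)=-\tfrac6{25}\,\langle ef\rangle .\tag{3.4}$$

It follows that

$$\partial_a\mathcal W\equiv\langle e_af_\alpha\rangle\,\kappa^\alpha\pmod{I'} .$$

Let $I_{\mathcal W}\subset I$ be the closed ideal generated by the $\partial_a\mathcal W$. The matrix $\langle e_af_\alpha\rangle$ is invertible, so $I=I_{\mathcal W}+\mathfrak mI+I\mathfrak m$. Iterating gives $I\subset I_{\mathcal W}+\mathfrak m^n$ for every $n$. Hence $I_{\mathcal W}=I$, and the F-terms of (1.2) are precisely the obstruction equations.

### 3.3. Reduction to the Kapustin–Li pairing

We first simplify $\chi$ on $\mathcal F$. There $Q_0^2=1$, so any matrix commuting with $Q_0$ has zero supertrace. The matrices $e$, $Q_0e$ and $D$ anticommute with $Q_0$, while $f$ and $g$ commute with it.

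Consequently only the part of $dg$ that anticommutes with $Q_0$ contributes to $\chi$. Differentiating $[g,Q_0]=0$ gives $[dg,Q_0]=[D,g]$, so this part is

$$\tfrac12[dg,Q_0]Q_0=\tfrac12(Df+fD).$$

Put $\chi_j=\mathrm{Str}(Q_0e\,D^jf\,D^{4-j})$. On $\mathcal F$ we obtain

$$\chi=\chi_4+\tfrac12(\chi_0+\chi_1+\chi_2+\chi_3).\tag{3.5}$$

Next consider the five-forms $\psi_j=\mathrm{Str}(e\,D^jf\,D^{5-j})$ on $\mathbb C^5$, which have weight 20. Differentiating $[Q_0,f]=0$ gives

$$\psi_{j+1}-\psi_j=-\mathrm{Str}\big(e\,D^j\,[Q_0,df]\,D^{4-j}\big).$$

Since $\{Q_0,D\}=dW$, the matrix $Q_0$ anticommutes with $D$ modulo $dW$. Carrying it around the supertrace, from the left of $df$ to its right, produces five signs from $e$ and the four $D$'s, and one from the supertrace. So the commutator vanishes modulo $dW$, and

$$\mathrm{Res}\,\psi_j=\mathrm{Res}\,\psi_0=\langle ef\rangle .$$

Finally, contract $\psi_j$ with $\xi$ and restrict to $\mathcal F$. By (2.1), $\iota_\xi D=\frac52Q_0-[R,Q_0]$. The matrix $[R,Q_0]$ anticommutes with $Q_0$. Each term containing it therefore has six anticommuting factors, commutes with $Q_0$, and has zero supertrace.

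In the remaining terms, move $Q_0$ to the left. The signs from passing the $D$'s cancel those from $\iota_\xi$, and passing $e$ gives a minus sign. Thus

$$\iota_\xi\psi_j\big|_{\mathcal F}=-\tfrac52\big(j\,\chi_{j-1}+(5-j)\,\chi_j\big),\qquad 0\le j\le4 .$$

By (3.1) the period of the left side is $\langle ef\rangle$. Induction on $j$ gives $\oint_\gamma\chi_j=-\frac2{25}\langle ef\rangle$ for all $j$. Substituting in (3.5) proves (3.4).

### 3.4. Differential equations

Fix the ranks of the gauge groups. Then (2.2) is a finite system of quadratic equations whose Jacobian at the origin is the identity. The entries of $b$ are therefore holomorphic near $\phi=0$, and generate a finite extension $\Bbbk$ of the rational function field $\mathbb C(\phi)$. Since $\gamma$ has compact support, the integral (1.2) is holomorphic for small $\phi$.

Derivatives with respect to the fields preserve $\Bbbk$. By (3.3), every derivative of $\mathcal W$ of positive order is the period of a regular four-form on the smooth affine $\Bbbk$-variety

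$$\{W=1,\ \det Q\ne0\}.$$

Taking the period is $\Bbbk$-linear and kills exact forms, and the algebraic de Rham cohomology of this variety is finite dimensional. So $\mathcal W$ and all its derivatives span a finite dimensional space over $\mathbb C(\phi)$. A linear dependence among the derivatives in any one variable is the required differential equation. This completes the proof of (I).

The same argument applies along any line $\phi=s\phi_0$. For the three-node quiver it shows that the terms of order $3m+3$ in $\mathcal W$, evaluated on fixed matrices, obey a linear recursion with coefficients polynomial in $m$.

## 4. Comparison with holomorphic Chern–Simons

From now on we consider the three-node quiver. Let $\mathcal W_{CS}$ be the tree-level potential of holomorphic Chern–Simons theory, that is, the potential of a cyclic minimal model of the Ext algebra [KS]. Its derivatives generate the obstruction ideal of that model. After a field redefinition we may therefore assume that they generate $I$.

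Equality of F-term ideals does not by itself identify two potentials. Here it does, because of two properties of the ideal $I_0$ generated by the $\partial_a\mathcal W_0$. They are proved in the appendix.

**(A1)** If a potential is $\mathcal W_0$ plus terms of higher order, then the lowest order parts of the elements of its F-term ideal are exactly the homogeneous elements of $I_0$.

**(A2)** Let $\Delta$ be a homogeneous potential of length $k\ge3$ whose derivatives all lie in $I_0$. If $k=3$, it is a multiple of $\mathcal W_0$. If $k>3$, then $\Delta=\mathrm{Tr}\,u^a\partial_a\mathcal W_0$ for some $u^a\in I_0$.

Let $U$ and $U'$ be potentials of order at least three whose derivatives generate $I$. The derivatives of their cubic terms span the quadratic part of $I_0$. By (A2), we can rescale both potentials so that their cubic term is $\mathcal W_0$.

Suppose $U'-U$ begins with a term $\Delta$ of length $k>3$. The derivatives of $U'-U$ lie in $I$, so those of $\Delta$ lie in $I_0$ by (A1). Write $\Delta$ as in (A2), and choose $\tilde u^a\in I$ with lowest order part $u^a$.

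The redefinition $\phi^a\mapsto\phi^a-\tilde u^a$ is the identity modulo $I$, so it preserves $I$. It turns $U'$ into a potential that has the same F-term ideal and agrees with $U$ through order $k$. Repeating this step gives a convergent sequence of redefinitions, because $u^a$ has length $k-2$. The limit carries $U'$ to $U$.

Summing up, the F-terms of this quiver determine its potential up to scale and field redefinition. Taking $U=\mathcal W$ and $U'=\mathcal W_{CS}$ proves (II).

## 5. Higher order terms cannot be removed

Suppose $U$ is a polynomial potential without linear terms, on a finite quiver, whose completed F-term algebra is isomorphic to $J$ compatibly with the nodes. Mass terms are allowed. We will derive a contradiction from one bound state.

The obstruction is a three-form on its moduli space. A polynomial potential makes this form algebraically exact, whereas geometrically it is a nonzero holomorphic form on a projective variety. Exactness was used to obstruct potentials for uncompleted algebras by Davison [Da], but that obstruction disappears on completion [VdB]. So we must also show that the completed theory remembers the algebraic structure of the moduli space.

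### 5.1. The polynomial theory

A potential $U$ defines a finite dimensional cyclic $A_\infty$ algebra $A_U$ in degrees $0,\dots,3$, Koszul dual to its Ginzburg dg algebra [Gi, KS, VdB]. Its products on elements of degree one are the Taylor coefficients of $U$. The quasi-isomorphism class of $A_U$ is unchanged by rescaling $U$, by field redefinitions, and by adding decoupled massive fields [KY].

By completing squares, $U$ splits into mass terms and a potential of order at least three [DWZ]. The latter lives on the three-node quiver, and its F-term ideal is $I$ after a redefinition. Section 4 identifies it with a multiple of $\mathcal W_{CS}$. Thus $A_U$ is quasi-isomorphic to the derived endomorphism algebra of $B_1\oplus B_2\oplus B_3$.

We use two standard consequences of twisting by Maurer–Cartan elements.

First, the quasi-isomorphism identifies nilpotent solutions of $\partial U=0$ with iterated extensions of the $B_v$. It also identifies their deformations over Artin rings, preserving Ext groups, Yoneda products and Kodaira–Spencer classes.

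Second, $A_U$ has only finitely many nonzero products. Any solutions $\rho,\rho'$ of $\partial U=0$ over a commutative $\mathbb C$-algebra therefore have groups $\mathrm{Ext}_U^*(\rho,\rho')$. These are computed by a finite complex whose differential and products are polynomial in the entries of $\rho$ and $\rho'$. The cyclic pairing gives a graded symmetric trace $\mathrm{tr}_U$ in degree three.

### 5.2. A bound state with fifteen moduli

Write $\mathbb P^4=\mathbb P(V)$. Choose a two-dimensional subspace $\Pi\subset V$ whose line meets $\mathcal M$ transversally in a set $Z$ of five points. The map $\Omega^1(1)\to\Pi^*\otimes\mathcal O$ drops rank on $\mathcal M$ precisely along $Z$, which has the expected codimension three. Its Eagon–Northcott complex is therefore exact:

$$0\to\Omega^4(4)\otimes\mathrm{Sym}^2\Pi\to\Omega^3(3)\otimes\Pi\to\Omega^2(2)\to\mathcal I_Z\to0 .$$

So the ideal sheaf $\mathcal I_Z$ corresponds to a nilpotent solution $\rho_0$ with ranks $(3,2,1)$.

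By Serre duality, $\mathrm{Ext}^1(\mathcal I_Z,\mathcal O)=H^2(\mathcal I_Z)^*=0$. Also $\mathrm{Hom}(\mathcal I_Z,\mathcal O)=\mathbb C$. It follows that

$$\mathrm{Ext}^1(\mathcal I_Z,\mathcal I_Z)=\mathrm{Hom}(\mathcal I_Z,\mathcal O_Z)=\bigoplus_{z\in Z}T_z\mathcal M .$$

All these deformations are realized by moving the points. The miniversal deformation is thus the ideal sheaf $\mathcal I$ of five moving points. Its base is the completed local ring $S=\mathbb C[[t_1,\dots,t_{15}]]$ of $\mathcal M^5$, where we take the $t_i$ to be rational functions.

The polynomial theory gives a second description of $S$. Intersect the affine scheme $\{\partial U=0\}$ with an affine subspace through $\rho_0$ complementary to the tangent space of the gauge orbit. Call the result $\Sigma$. Its tautological family $\rho$ is miniversal at $\rho_0$. There is therefore an isomorphism $\widehat{\mathcal O}_{\Sigma,\rho_0}\cong S$ matching $\rho$ with $\mathcal I$. In particular $\Sigma$ is smooth of dimension 15 at $\rho_0$.

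The fraction field $K$ of $S$ now contains two finitely generated fields of transcendence degree 15:

$$L=\mathbb C(\mathcal M^5),\qquad L'=\mathrm{Frac}\,\mathcal O_{\Sigma,\rho_0}.$$

The Ext groups among $B_1,B_2,B_3,\rho$ agree with those among $B_1,B_2,B_3,\mathcal I$ over each Artin quotient of $S$, compatibly with products. By the theorem on formal functions they agree over $S$, and hence over $K$. We work over $K$ from now on.

### 5.3. The positions of the points are algebraic

We recover the points from a Kronecker module, in the spirit of [ACK]. Each $v\in V=\mathrm{Ext}^1(B_2,B_3)$ defines a Yoneda product

$$\mu_v:\mathrm{Ext}^1(B_3,\mathcal I)\longrightarrow\mathrm{Ext}^2(B_2,\mathcal I).$$

In the polynomial theory, $\mu_v$ is a matrix linear in $v$ with coefficients in $L'$.

To compute it geometrically, let $\mathcal T=T_{\mathbb P^4}(-1)|_{\mathcal M}$. Then $\mu_v$ is, up to sign, the map

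$$v\wedge:\ H^1(\Lambda^2\mathcal T\otimes\mathcal I)\to H^1(\Lambda^3\mathcal T\otimes\mathcal I).$$

For $j=2,3$, Bott's formula and the restriction sequence give $H^0(\Lambda^j\mathcal T)=\Lambda^jV$ and $H^1(\Lambda^j\mathcal T)=0$. Over $K$ the five points are generic, so they are represented by a basis $p_1,\dots,p_5$ of $V_K$. Hence

$$H^1(\Lambda^j\mathcal T\otimes\mathcal I)=\mathrm{coker}\Big(\Lambda^jV_K\to\bigoplus_i\Lambda^j(V_K/p_i)\Big)=\bigoplus_{|A|=j}K^{A^c}/K .$$

Here $A$ runs over subsets of $\{1,\dots,5\}$, and $K$ is embedded diagonally. The source of $\mu_v$ has dimension 20. The target has dimension 10, with one dimension for each triple.

Multiplication by $p_k$ kills the summand $A$ if $k\in A$. Otherwise it maps that summand onto the summand $A\cup\{k\}$, up to sign, by forgetting the coordinate $k$. So $\mu_{p_k}$ has rank 6, the number of triples containing $k$.

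Now take $v=p_1+p_2$. For $k\ge3$, the summand $\{1,k\}$ maps onto the summand $\{1,2,k\}$. Each of the three pairs $A\subset\{3,4,5\}$ maps isomorphically onto the sum of the summands $A\cup\{1\}$ and $A\cup\{2\}$. The rank is therefore $3+6=9$.

The rank is invariant under rescaling the coordinates of $v$ in the basis $p_i$. If $v$ has at least two nonzero coordinates, the closure of its orbit under these rescalings contains some $p_i+p_j$. By semicontinuity its rank is at least 9. Thus, over an algebraic closure of $K$,

$$\{[v]\in\mathbb P(V):\ \mathrm{rank}\,\mu_v\le6\}=\{[p_1],\dots,[p_5]\}.$$

The left side is cut out by minors with coefficients in $L'$. The five points are therefore algebraic over $L'$. The compositum $L''=LL'\subset K$ is finitely generated of transcendence degree 15, so it is a finite extension of $L$.

### 5.4. The three-form

For a vector field $u$ in the $K$-span of the $\partial/\partial t_i$, let $k_u\in\mathrm{Ext}^1(\mathcal I,\mathcal I)$ be its Kodaira–Spencer class. Using the Serre trace, define

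$$\Xi(u,v,w)=\mathrm{tr}(k_uk_vk_w-k_vk_uk_w).$$

The Kodaira–Spencer class is the component of the Atiyah class along the base. So $\Xi$ is a nonzero constant multiple of the component of $\mathrm{ch}_3(\mathcal I)$ in $H^3(\mathcal M,\mathcal O)\otimes\Omega^3_{\mathcal M^5}$. This Chern character is minus the sum of the classes of the graphs of the projections $\pi_i:\mathcal M^5\to\mathcal M$. A graph acts on forms by pullback. Therefore

$$\Xi=C\sum_{i=1}^5\pi_i^*\varpi,\qquad C\in\mathbb C^*,\tag{5.1}$$

where $\varpi$ is the holomorphic three-form of $\mathcal M$. This is Mumford's induced form on a family of zero-cycles [Mum].

Let $\Xi_U$ be the form defined in the same way using $\mathrm{tr}_U$. We claim that it is a nonzero constant multiple of $\Xi$.

The spaces $\mathrm{Ext}^3(\mathcal I,\mathcal I)$ and $\mathrm{Ext}^3(B_3,B_3)$ are one dimensional. On them we have $\mathrm{tr}_U=\zeta\,\mathrm{tr}$ and $\mathrm{tr}_U=\zeta_0\,\mathrm{tr}$ respectively, with $\zeta\in K$ and $\zeta_0\in\mathbb C^*$. We saw that $\mathrm{Ext}^1(B_3,\mathcal I)\neq0$. By Serre duality we can choose $\alpha\in\mathrm{Ext}^1(B_3,\mathcal I)$ and $\alpha'\in\mathrm{Ext}^2(\mathcal I,B_3)$ with $\mathrm{tr}(\alpha\alpha')=\mathrm{tr}(\alpha'\alpha)=1$. Symmetry of $\mathrm{tr}_U$ then gives $\zeta=\zeta_0$, proving the claim.

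In the polynomial theory, $k_u$ is represented by the derivative $u(\rho)$. Up to an overall sign, $\mathrm{tr}_U(k_uk_vk_w)$ is obtained from $U(\rho)$ by replacing three letters with $u(\rho),v(\rho),w(\rho)$, in this cyclic order, in all possible ways. A word $\mathrm{Tr}\,\rho_1\cdots\rho_n$ of $U$ therefore contributes to $\Xi_U$ the form

$$\sum_{i<j<k}\mathrm{Tr}(\rho_1\cdots d\rho_i\cdots d\rho_j\cdots d\rho_k\cdots\rho_n)
=d\sum_{i<j}\mathrm{Tr}(\rho_1\cdots d\rho_i\cdots d\rho_j\cdots\rho_n).$$

Indeed, each triple $i<j<k$ arises three times on the right, with signs $+,-,+$.

Since $U$ has finitely many words, $\Xi_U=d\beta$ for an algebraic two-form $\beta$ over $L'$. The $t_i$ form a transcendence basis of $L''$, so this equation and (5.1) are identities between algebraic forms over $L''$.

Choose a smooth projective variety $\widetilde M$ with function field $L''$ and a generically finite morphism to $\mathcal M^5$. The pullback of (5.1) is a nonzero holomorphic three-form on $\widetilde M$. We have just shown that it is exact on a Zariski open subset.

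After shrinking this subset and blowing up, we may assume that its complement is a normal crossing divisor. But global logarithmic forms inject into the cohomology of the complement of such a divisor [De, §3.2]. This contradiction proves (III).

The conclusion extends to any collection containing $B_1,B_2,B_3$, including the full set of five fractional branes. A polynomial potential for the larger collection would give one for these three, on setting the other ranks to zero.

## 6. Conclusions and further directions

The series whose first correction was found in [DGJT] is summed, up to field redefinition, by the period (1.2) evaluated on the solution of (2.4). It obeys linear differential equations, as those authors suggested it might. No truncation of it is exact, and it cannot be obtained by integrating out massive fields from a polynomial theory.

This is consistent with the existence of algebraic critical charts for each individual moduli space [BBJ]. Such charts need not come from one single-trace expression valid for all ranks. It is also consistent with the cubic potentials of noncompact orbifolds, where the holomorphic three-form is algebraically exact on an open set. Our obstruction comes from compactness of the threefold.

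Several questions remain. For a general collection of branes we have proved that (1.2) has the exact F-terms, but we have identified it with the Chern–Simons potential only for the three-node quiver. The argument of section 5 does not locate the first order at which the sextic truncation fails. Finally, the solution $b(\phi)$ is an algebraic function, and it would be interesting to know whether its branches account for the identifications at large $Y$ anticipated in [DGJT].

## Appendix A. The algebra of the cubic term

In this appendix $\mathcal P_0$ is the uncompleted path algebra, graded by length, and $J_0=\mathcal P_0/I_0$. The twenty relations are

$$X^iX'^j-X^jX'^i\quad(i<j),\qquad \sum_jX'^jY_{ij},\qquad \sum_iY_{ij}X^i .$$

The Ginzburg algebra $\Gamma_0$ is obtained by adjoining a generator $\phi_a^*$ of degree $-1$ for each arrow, and a generator $\tau_v$ of degree $-2$ for each node. We give them lengths 2 and 3. The differential sends $\phi_a^*$ to $\partial_a\mathcal W_0$, and $\tau_v$ to the component of $\sum_a[\phi^a,\phi_a^*]$ at $v$.

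### A.1. The Ginzburg algebra is a resolution

Order words of equal length lexicographically from the left, with

$$X^1>\dots>X^5,\qquad X'^1>\dots>X'^5,\qquad Y_{45}>Y_{35}>Y_{25}>Y_{15}>\text{the other }Y_{ij}.$$

The leading words of the relations are

$$X^iX'^j\ (i<j),\qquad X'^1Y_{1i}\ (i\ge2),\quad X'^2Y_{12},\qquad Y_{j5}X^5\ (j\le4),\quad Y_{45}X^4 .$$

Exactly three words of length three contain two leading words:

$$X^1X'^2Y_{12},\qquad X'^1Y_{15}X^5,\qquad Y_{45}X^4X'^5 .\tag{A.1}$$

There is one at each node. No two of them overlap in two letters.

Assign to $\phi^*_a$ the leading word of its relation, and to $\tau_v$ the word in (A.1) based at $v$. By inspection, the largest word assigned to a term of the differential of $\tau_v$ is this same word. It occurs twice, once for each of its leading subwords. The differential therefore never increases the assigned word, and we may filter by it.

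In the associated graded complex, fix a word $w$. The monomials assigned to $w$ correspond to the subsets of the set of occurrences of leading words in $w$. The differential deletes one occurrence in all possible ways, with coefficients $\pm1$.

If $w$ has an occurrence, separate the subsets according to whether they contain it. This exhibits the complex as the cone of an isomorphism, so it is acyclic. Hence $\Gamma_0$ has cohomology only in degree zero. Moreover, the *normal* words, those containing no leading word, form a basis of $J_0$.

To deduce (A1), let $d_0$ be the differential of $\Gamma_0$, and let $d_U$ be that of the completed Ginzburg algebra of $U=\mathcal W_0+\cdots$. A nonzero element of the F-term ideal has the form $d_Uz$. If the lowest order part of $z$ is $d_0$-closed, it equals $d_0y$ for some $y$, and we replace $z$ by $z-d_Uy$.

This raises the order of $z$ without changing $d_Uz$, so the process stops. When it does, the lowest order part of $d_Uz$ lies in $I_0$. Conversely, any homogeneous element $d_0z\ne0$ is the lowest order part of $d_Uz$. This proves (A1).

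### A.2. The centre and cyclic homology

Let $z=z_1+z_2+z_3$ be a homogeneous central element of $J_0$ of positive length, decomposed by nodes and written in normal words. The arrows $Y_{23}$ and $Y_{24}$ occur in no leading word, so multiplication by either preserves normal words.

The equation $z_3Y_{23}=Y_{23}z_1$ then forces every word in $z_3$ to begin with $Y_{23}$. Likewise every word must begin with $Y_{24}$. So $z_3=z_1=0$. No leading word begins with $X^5$, and $X^5z_2=z_1X^5=0$, so $z_2=0$ as well. The centre of $J_0$ is thus $\mathbb C$.

We combine this with three published results.

1. Since $\Gamma_0$ resolves $J_0$, the algebra $J_0$ is 3-Calabi–Yau [Gi, Ke]. In particular, the length $k$ part of $HH_3(J_0)$ is isomorphic to the length $k-3$ part of the centre.

2. For a graded algebra in characteristic zero, Connes' periodicity operator vanishes in positive length [Go]. So $HC_2(J_0)\to HH_3(J_0)$ is injective in positive length.

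3. Since $\mathcal P_0$ is quasi-free, the Cuntz–Quillen formula [CQ] gives, in positive length,

$$HC_2(J_0)=\frac{\{\Delta\in\mathcal P_0:\ \partial_a\Delta\in I_0\text{ for all }a\}}{I_0^2+[\mathcal P_0,\mathcal P_0]} .$$

In length three this quotient has dimension at most one, and $I_0^2$ vanishes. It is therefore spanned by $\mathcal W_0$.

In greater length the quotient is zero. Any such $\Delta$ then lies in $I_0^2$ up to commutators. Rotating each term cyclically puts it in the form $\mathrm{Tr}\,u^a\partial_a\mathcal W_0$ with $u^a\in I_0$. This proves (A2).

## References

[ACK] L. Álvarez-Cónsul and A. King, "A functorial construction of moduli of sheaves," Invent. Math. 168 (2007).

[As] P. S. Aspinwall, "The Landau-Ginzburg to Calabi-Yau dictionary for D-branes," hep-th/0610209.

[AK] P. S. Aspinwall and S. Katz, "Computation of superpotentials for D-branes," hep-th/0412209.

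[BBJ] C. Brav, V. Bussi and D. Joyce, "A Darboux theorem for derived schemes with shifted symplectic structure," J. Amer. Math. Soc. 32 (2019).

[BvS] R.-O. Buchweitz and D. van Straten, "An index theorem for modules on a hypersurface singularity," Mosc. Math. J. 12 (2012).

[CT] A. Căldăraru and J. Tu, "Curved $A_\infty$ algebras and Landau-Ginzburg models," New York J. Math. 19 (2013).

[Car] N. Carqueville, "Matrix factorisations and open topological string theory," arXiv:0904.0862.

[CQ] J. Cuntz and D. Quillen, "Cyclic homology and nonsingularity," J. Amer. Math. Soc. 8 (1995).

[Da] B. Davison, "Superpotential algebras and manifolds," Adv. Math. 231 (2012).

[De] P. Deligne, "Théorie de Hodge II," Publ. Math. IHÉS 40 (1971).

[DWZ] H. Derksen, J. Weyman and A. Zelevinsky, "Quivers with potentials and their representations I: Mutations," Selecta Math. 14 (2008).

[DGJT] M. R. Douglas, S. Govindarajan, T. Jayaraman and A. Tomasiello, "D-branes on Calabi–Yau manifolds and superpotentials," hep-th/0203173.

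[Dy] T. Dyckerhoff, "Compact generators in categories of matrix factorizations," arXiv:0904.4713.

[DM] T. Dyckerhoff and D. Murfet, "The Kapustin-Li formula revisited," arXiv:1004.0687.

[Gi] V. Ginzburg, "Calabi-Yau algebras," math/0612139.

[Go] T. Goodwillie, "Cyclic homology, derivations, and the free loopspace," Topology 24 (1985).

[GJ] S. Govindarajan and H. Jockers, "Effective superpotentials for B-branes in Landau-Ginzburg models," hep-th/0608027.

[Gr] P. Griffiths, "On the periods of certain rational integrals I, II," Ann. of Math. 90 (1969).

[HLL] M. Herbst, C.-I. Lazaroiu and W. Lerche, "D-brane effective action and tachyon condensation in topological minimal models," hep-th/0405138.

[HK] Z. Hua and B. Keller, "Quivers with analytic potentials," preprint.

[HZ] Z. Hua and G. Zhou, "Finite determinacy and rigidity of quiver potentials," arXiv:2610.35466.

[KL] A. Kapustin and Y. Li, "Topological correlators in Landau-Ginzburg models with boundaries," hep-th/0305136.

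[Ke] B. Keller, "Deformed Calabi-Yau completions," with an appendix by M. Van den Bergh, J. Reine Angew. Math. 654 (2011).

[KY] B. Keller and D. Yang, "Derived equivalences from mutations of quivers with potential," Adv. Math. 226 (2011).

[KS] M. Kontsevich and Y. Soibelman, "Stability structures, motivic Donaldson-Thomas invariants and cluster transformations," arXiv:0811.2435.

[MW] D. R. Morrison and J. Walcher, "D-branes and normal functions," arXiv:0709.4028.

[Mum] D. Mumford, "Rational equivalence of 0-cycles on surfaces," J. Math. Kyoto Univ. 9 (1969).

[Mur] D. Murfet, "Constructing $A_\infty$-categories of matrix factorisations," arXiv:1903.07211.

[Or] D. Orlov, "Derived categories of coherent sheaves and triangulated categories of singularities," math/0503632.

[Se] E. Segal, "The $A_\infty$ deformation theory of a point and the derived categories of local Calabi-Yaus," J. Algebra 320 (2008).

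[Sh] D. Shklyarov, "Calabi-Yau structures on categories of matrix factorizations," arXiv:1604.05365.

[To] Y. Toda, "Moduli stacks of semistable sheaves and representations of Ext-quivers," arXiv:1710.01841.

[Tu] J. Tu, "Categorical Saito theory, I: A comparison result," arXiv:1902.04596.

[VdB] M. Van den Bergh, "Calabi-Yau algebras and superpotentials," arXiv:1008.0599.
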